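\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{itheorem}{Theorem}[section]
\newtheorem{iremark}[itheorem]{Remark}

\title{\bfseries\large CHROMATIC ALGEBRAIZATION OF FINITE SPECTRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

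\begin{document}
\maketitle

\begin{abstract}
We prove an existence theorem to accompany the chromatic convergence theorem. At any prime $p$, a compatible sequence $(X_n)$ of dualizable $E(n)$-local spectra comes from a finite $p$-local spectrum if and only if the dimensions of $K(n)_*X_n$ are bounded. The same holds for finite $p$-complete spectra when all heights below an arbitrary $h\geq 1$ are omitted. In particular, the Picard groups of the $E(n)$-local categories converge to $\bZ$ at every prime. We deduce these results from an extension theorem for modules over complex cobordism across the locus of infinite height.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix a prime $p$. For $0\leq h\leq n$, let $L_{h,n}$ be Bousfield localization at $K(h)\oplus\cdots\oplus K(n)$, and let $\Sp_{h,n}$ be the symmetric monoidal $\infty$-category of local spectra. Thus $L_n=L_{0,n}$ is $E(n)$-localization. The chromatic convergence theorem recovers the \emph{maps} between finite $p$-local spectra from their localizations $L_n$. This paper solves the corresponding problem for \emph{objects}: it determines which compatible sequences of dualizable local spectra are the localizations of one finite spectrum. Put $\bS_0=\bS_{(p)}$, and $\bS_h=\bS^\wedge_p$ for $h\geq1$.

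\begin{itheorem}[Theorem \ref{thm:main}]\label{thm:A}
For every prime $p$ and every $h\geq0$, the functor
\[
\Perf(\bS_h)\longrightarrow \lim_{n\geq h}\Sp_{h,n}^{\mathrm{dual}},\qquad F\longmapsto (L_{h,n}F)_n
\]
is fully faithful. An object $(X_n)$ lies in its essential image if and only if
\[
\sup_n\ \dim_{K(n)_*}K(n)_*X_n<\infty .
\]
In that case it comes from $F=\lim_nX_n$, and the supremum equals $\dim_{\bF_p} H_*(F;\bF_p)$.
\end{itheorem}

\begin{iremark}
Neither boundedness nor dualizability can be omitted. If $F_j$ is a finite spectrum of type $j$, then the localizations of $\bigoplus_jF_j$ are dualizable, and their ranks are unbounded. If $M_j\bS$ is the $j$-th monochromatic layer of the sphere, then all Morava K-theories of $\bigoplus_jM_j\bS$ have rank one. Its tower of localizations is decomposable, so by full faithfulness it is not the tower of a sphere.
\end{iremark}

The case of rank one concerns Picard groups. Hovey and Sadofsky \cite{HS} proved that $\Pic(\Sp_{0,n})=\bZ$ when $2p-2>n^2+n$. At a fixed prime this covers only finitely many heights, and exotic invertible spectra occur outside that range. For example, the group is $\bZ\times\bZ/2$ for $(p,n)=(2,1)$ \cite{HS}, and $\bZ\times(\bZ/3)^2$ for $(p,n)=(3,2)$ \cite{GHMR}. The exotic elements all disappear in the limit.

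\begin{itheorem}[Theorem \ref{thm:pic}]\label{thm:B}
For every $p$ and $h$, we have $\lim_n\Pic(\Sp_{h,n})\cong\bZ$. Moreover, for every $n$ there is an $m$ such that each invertible $E(m)$-local spectrum becomes a sphere after applying $L_n$.
\end{itheorem}

The starting point for Theorem \ref{thm:A} is the following result, which gives its full faithfulness.

\begin{itheorem}[Hopkins--Ravenel, {\cite[Theorem 7.5.7]{Rav92}}]\label{thm:HR}
For each finite $p$-local spectrum $F$, the map $F\to\lim_nL_nF$ is an equivalence.
\end{itheorem}

Barthel \cite{Bar} extended this to connective spectra of finite projective $BP$-dimension, and Goerss \cite{Goe} proved an analogue for coherent sheaves on the moduli stack of formal groups. These theorems start from a global object and show that it can be recovered from its tower. Here only the tower is given. Nothing assigns dimensions to its cells in advance, since $K(n)$ sees degrees only modulo $2p^n-2$. A comparison functor induced by the $L_n$ was recently studied in connection with algebraic K-theory in \cite{Wal}, where it is shown to have no retraction among dualizable categories. We know of no earlier description of the essential image in Theorem \ref{thm:A}, and we have not found the problem posed in print in this generality.

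The proof runs as follows. The $\MU$-homology of $(X_n)$ defines a graded sheaf on the union of the open sets $\{v_n\neq0\}$ in the spectrum of the Lazard ring. We first show that a sheaf of bounded projective dimension on this union comes from a finitely presented module (Proposition \ref{prop:criterion}). The reason is that such a sheaf is determined on a quasicompact open set, where it involves only finitely many variables. Its finiteness can then be read off after inverting a $v_n$ that is not among those variables. Next, if the ranks are constant from height $k$ on, then the homology modulo $(p,v_1,\dots,v_{k-1})$ is a vector bundle (Proposition \ref{prop:ranks}), so the criterion applies to it. We then remove $v_{k-1},v_{k-2},\dots$ from the ideal one at a time (Proposition \ref{prop:lift}). Finally, we use the Adams--Novikov tower to realize the cells of the resulting $\MU$-module by spheres (Proposition \ref{prop:descent}).

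Theorem \ref{thm:A} is analogous to the theorem of Barth--Van de Ven and Tyurin \cite{BV,Tyu} that vector bundles of finite rank on $\mathbb{P}^\infty$ split. The passage from a divisor to the ambient space follows the pattern of Grothendieck's Lefschetz theory \cite{SGA2}. Lemma \ref{lem:free} and Proposition \ref{prop:ranks} extend facts about finite spectra due to Johnson--Wilson \cite{JW} and Ravenel \cite[Theorem 2.11]{Rav84}. The obstruction argument for the second half of Theorem \ref{thm:B} adapts that of \cite{HS}. We make no claim about the telescopic localizations $L_n^f$.

\section{Chromatic and algebraic background}

In \ref{sub:loc} we fix notation and state the results on chromatic localization that we use. In \ref{sub:alg} we treat modules over the Lazard ring, and in \ref{sub:mu} module spectra over complex cobordism.

\subsection{Localizations and towers}\label{sub:loc}

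All spectra are $p$-local. We write $\bS$ for the sphere and $\MU$ for complex cobordism, regarded as an $\mathbb{E}_\infty$-ring. Let
\[
R=\pi_*\MU=\bZ_{(p)}[x_1,x_2,\dots],\qquad |x_i|=2i .
\]
We choose the generators so that $v_n:=x_{p^n-1}$ is the coefficient of $t^{p^n}$ in the $p$-series. Put $v_0=p$ and $I_n=(v_0,\dots,v_{n-1})$. Let $[n]=\{0,\dots,n\}$, and let $v_T=\prod_{i\in T}v_i$ for a finite set $T$.

For an $\MU$-module $Y$, the iterated cofiber of $v_0,\dots,v_{n-1}$ is denoted by $Y/I_n$; in particular $Y/I_0=Y$. Multiplication by $v_i$ on $\MU/v_i$ factors through an element of $\pi_{2|v_i|+1}(\MU/v_i)=0$. Hence $v_0,\dots,v_{n-1}$ act null-homotopically on $Y/I_n$.

Fix $h\geq0$. Let $\Lambda$ be Bousfield localization at a finite spectrum of type $h$; it is the identity for $h=0$. The functor $\Lambda$ preserves limits, and $L_{h,n}\simeq\Lambda L_n$; see \cite{Hea}. Also $\Lambda\bS\simeq\bS_h$ by \cite[Theorem 3.1]{Bou}. Let $J$ be the fiber of $\bS\to\MU$. Its cells lie in odd positive dimensions, so $J^{\otimes s}\otimes\MU$ is a free, $s$-connective $\MU$-module.

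\begin{theorem}\label{thm:known}
(1) (Hopkins--Ravenel; \cite[Theorem 7.5.6 and Chapter 8]{Rav92}, \cite[Theorem 5.3]{HS}.) The localization $L_n$ is smashing, and $L_n\bS$ lies in the thick tensor ideal generated by $\MU$.

(2) (\cite[\S6]{GM}.) For an $\MU$-module $Y$, there are natural equivalences
\[
L_nY\simeq\lim_{\emptyset\neq T\subseteq[n]}Y[v_T^{-1}],\qquad \Lambda Y\simeq Y^\wedge_{I_h}.
\]
\end{theorem}

The spectra $Z$ for which $J^{\otimes N}\otimes Z\to Z$ is null for some $N$ form a thick tensor ideal containing $\MU$. By (1), we can therefore choose $N(n)\geq1$ such that
\begin{equation}\label{eq:nil}
J^{\otimes N(n)}\otimes Z\longrightarrow Z\quad\text{is null for every $L_n$-local spectrum $Z$.}
\end{equation}

\begin{definition}
We regard an object $X$ of $\lim_{n\geq h}\Sp_{h,n}$ as a tower $\cdots\to X_{h+1}\to X_h$ of spectra in which $X_{n+1}\to X_n$ is an $L_{h,n}$-localization. It is \emph{dualizable} if each $X_n$ is dualizable in $\Sp_{h,n}$. Its \emph{ranks} are the numbers $d_n(X)=\dim_{K(n)_*}K(n)_*X_n$. The unit tower is $\one=(L_{h,n}\bS)_n$, and $\map(\one,X)\simeq\lim_nX_n$.
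\end{definition}

\subsection{Modules over the Lazard ring}\label{sub:alg}

\begin{remark}\label{rem:coh}
Each of the rings $R$, $R[v_T^{-1}]$ and $\widehat R=\bZ_p[x_1,x_2,\dots]$ is a filtered union of regular Noetherian subrings, obtained by keeping finitely many variables. It is free over each of them. Any finite diagram of finitely presented graded modules is extended from one of these subrings. We use the following consequences.
\begin{itemize}
\item These rings are coherent, and finitely presented modules have finite projective dimension.
\item For a finitely presented module and an element $v$, the $v$-power torsion submodule is finitely presented and is killed by a power of $v$.
\item A finitely presented module $N$ has projective dimension at most $b$ if and only if $\Tor_i(N,\kappa(\mathfrak q))=0$ for all $i>b$ and all primes $\mathfrak q$.
\end{itemize}
When we localize at a prime, we forget the grading.
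\end{remark}

For an $R$-module $N$, let $\check C_m(N)$ be the \v{C}ech complex whose term in degree $s$ is the product of the $N[v_T^{-1}]$ over the subsets $T\subseteq[m]$ with $s+1$ elements.

\begin{lemma}\label{lem:cech}
Let $N$ be a module of projective dimension at most $b$ over $R$ or over some $R[v_T^{-1}]$, and let $m>b$. Then $N\cong H^0\check C_m(N)$, and $H^s\check C_m(N)=0$ for $0<s<m-b$.
\end{lemma}

\begin{proof}
The fiber of $N\to\check C_m(N)$ computes local cohomology at $I_{m+1}$. For a projective module this is concentrated in degree $m+1$, because $v_0,\dots,v_m$ is a regular sequence in $R$. By dimension shifting, the local cohomology of $N$ vanishes in degrees at most $m-b$.
\end{proof}

The next lemma is essentially due to Johnson and Wilson \cite{JW}. We include a proof that works at all primes and does not require $Z$ to be finite.

\begin{lemma}\label{lem:free}
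Let $Z$ be a spectrum such that $N=\pi_*(\MU/I_j\otimes Z)[v_j^{-1}]$ is finitely presented over $B=(R/I_j)[v_j^{-1}]$. Then $N$ is projective over $B$, of constant rank $\dim_{K(j)_*}K(j)_*Z$.
\end{lemma}

\begin{proof}
For $j=0$ we have $N=B\otimes_\bQ H_*(Z;\bQ)$, so assume $j\geq1$. Put $A=\MU\otimes\MU$, with its two units $\eta_L$ and $\eta_R$.

We claim that the $A$-modules $\MU/I_i\otimes\MU$ and $\MU\otimes\MU/I_i$ are equivalent for all $i$. Suppose this holds for $i$. The element $\eta_Rv_i-\eta_Lv_i$ lies in $\eta_L(I_i)\pi_*A$, so it acts null-homotopically on this module. The cofibers of $\eta_Lv_i$ and $\eta_Rv_i$ are therefore equivalent, which is the claim for $i+1$.

Tensor the equivalence for $i=j$ with $Z$ and invert $v_j$. Since both units are flat, we obtain an isomorphism $\eta_L^*N\cong\eta_R^*N$ over $(\pi_*A/I_j)[v_j^{-1}]$. Fitting ideals commute with base change, so each Fitting ideal $\mathfrak a$ of $N$ is a homogeneous invariant ideal of $B$.

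Suppose $\mathfrak a\neq0$, and choose a nonzero homogeneous element $a$ of least degree in $\mathfrak a\cap(R/I_j)$. Expand $\eta_R(a)$ in the standard monomial basis of $\pi_*A$ over $R$. The coefficients lie in $\mathfrak a\cap(R/I_j)$, and those of the nonconstant monomials have smaller degree than $a$. They must vanish, so $a$ is primitive. The primitives of $R/I_j$ form the ring $\bF_p[v_j]$ \cite{Lan}, so $a$ is a unit of $B$. Every Fitting ideal is thus $0$ or $B$, and $N$ is projective of constant rank.

Finally, $K(j)$ is obtained from $(\MU/I_j)[v_j^{-1}]$ by killing the remaining generators $x_i$ other than $v_j$. They form a regular sequence on $N$, so $K(j)_*Z\cong N\otimes_BK(j)_*$.
\end{proof}

\subsection{Modules over complex cobordism}\label{sub:mu}

\begin{lemma}\label{lem:hartogs}
(1) If $F$ is a free $\MU$-module, then the image of $\pi_*L_{n+1}F\to\pi_*L_nF$ is the image of $\pi_*F$.

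(2) If $Y$ lies in the thick subcategory generated by the free $\MU$-modules, then $Y\simeq\lim_nL_nY$.
\end{lemma}

\begin{proof}
Let $C_nF$ be the fiber of $F\to L_nF$. By Theorem \ref{thm:known}(2), its homotopy is a shift of $\pi_*F/(v_0^\infty,\dots,v_n^\infty)$, and there is a fiber sequence
\[
C_{n+1}F\to C_nF\to (C_nF)[v_{n+1}^{-1}].
\]
The second map is injective on homotopy, so the first is zero on homotopy. This gives (1), and shows that $\lim_nC_nF=0$. The modules satisfying the conclusion of (2) form a thick subcategory, so (2) follows.
\end{proof}

Let $v\in R$ be homogeneous. If $Y$ is $v$-complete and $Y/v$ is $c$-connective, then $Y$ is $c$-connective. Indeed, the modules $Y/v^a$ are $c$-connective, and their tower is surjective on $\pi_c$. In particular, completion at $I_l$ preserves connectivity.

\begin{lemma}\label{lem:perfect}
Let $l\geq1$, and let $Y$ be an $I_l$-complete $\MU$-module such that $Y/I_l$ is perfect. Then $Y$ is a perfect module over $\MU^\wedge_p$.
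\end{lemma}

\begin{proof}
By the preceding observation, $Y$ is bounded below. The module $(Y/I_l)\otimes_{\MU}H\bF_p$ is a sum of $2^l$ shifts of $Y\otimes_{\MU}H\bF_p$. The total homotopy of the latter therefore has finite dimension $e$ over $\bF_p$.

We show by induction on $e$ that every bounded below $p$-complete module with $e<\infty$ is perfect over $\MU^\wedge_p$. If $Y\neq0$, let $\pi_cY$ be its lowest nonzero homotopy group. This group is derived $p$-complete, so
\[
\pi_c(Y\otimes_{\MU}H\bF_p)=(\pi_cY)/p\neq0 .
\]
An element of $\pi_cY$ that is nonzero modulo $p$ gives a map $\Sigma^c\MU^\wedge_p\to Y$. Its cofiber has invariant $e-1$.
\end{proof}

\section{Algebraization result}

In \ref{sub:alg2} we give two criteria for a tower of $\MU$-modules to come from a perfect module. In \ref{sub:rank} we verify them for towers of bounded rank. We descend to the sphere in \ref{sub:sphere}, and treat Picard groups in \ref{sub:pic}.

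\subsection{Algebraizable towers of $\MU$-modules}\label{sub:alg2}

A \emph{module tower} $W$ is an object of $\lim_n\mathrm{Mod}(L_n\MU)$. Equivalently, it is a tower of $\MU$-modules in which $W_{n+1}\to W_n$ is an $L_n$-localization. The functor $Y\mapsto LY=(L_nY)_n$ has the right adjoint $\Gamma W=\lim_nW_n$.

\begin{definition}
A module tower $W$ is \emph{coherent} if each $W_n$ is a compact $L_n\MU$-module. It is \emph{algebraizable} if $W\simeq LY$ for a perfect $\MU$-module $Y$.
\end{definition}

By Lemma \ref{lem:hartogs}(2), $W$ is algebraizable exactly when $\Gamma W$ is perfect and $L\Gamma W\to W$ is an equivalence. So algebraizable towers are closed under shifts and cofibers.

For a nonempty finite set $T$, the module $W_n[v_T^{-1}]$ is independent of $n\geq\min T$. We denote its homotopy by $M_T(W)$, and write $M_n(W)=M_{\{n\}}(W)$. If $W$ is coherent, then $W_n[v_T^{-1}]$ is perfect over $\MU[v_T^{-1}]$, so $M_T(W)$ is finitely presented over $R[v_T^{-1}]$.

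Theorem \ref{thm:known}(2) gives a finite filtration of $W_n$ and a spectral sequence
\begin{equation}\label{eq:ss}
E_1^s(n)=\prod_{T\subseteq[n],\ |T|=s+1}M_T(W)\ \Longrightarrow\ \pi_*W_n .
\end{equation}
It is concentrated in $0\leq s\leq n$, and it is compatible with the maps of the tower.

\begin{proposition}\label{prop:criterion}
Let $W$ be a coherent module tower. Suppose there is a $b$ such that, for all $n$, the module $M_n(W)$ has projective dimension at most $b$ over $R[v_n^{-1}]$. Then $W$ is algebraizable.
\end{proposition}

\begin{proof}
Write $M_T=M_T(W)$, put $m=b+1$, and define
\[
M=\ker\Big(\prod_{i\in[m]}M_{\{i\}}\to\prod_{0\leq i<l\leq m}M_{\{i,l\}}\Big).
\]
For every nonempty finite set $T$, localization is exact, so $M[v_T^{-1}]=H^0\check C_m(M_T)$. Lemma \ref{lem:cech} then gives isomorphisms
\begin{equation}\label{eq:loc}
M[v_T^{-1}]\cong M_T ,
\end{equation}
compatible with inclusions of the sets $T$.

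We next show that $M$ is finitely presented. The finitely many modules $M_T$ with $T\subseteq[m]$, together with the maps between them, are extended from localizations of a subring $R'=\bZ_{(p)}[x_1,\dots,x_r]$ containing $v_0,\dots,v_m$. By flatness, $M\cong M'\otimes_{R'}R$ for a graded $R'$-module $M'$.

Choose $n$ with $p^n-1>r$. Then $v_n$ is a variable that does not occur in $R'$, so $R[v_n^{-1}]$ is faithfully flat over $R'$. By \eqref{eq:loc},
\[
M'\otimes_{R'}R[v_n^{-1}]\cong M_n(W).
\]
Faithfully flat descent shows that $M'$ is finitely generated and has projective dimension at most $b$. Hence $M$ has a resolution of length at most $b$ by finitely generated graded free $R$-modules.

It remains to identify $M$ with $\pi_*\Gamma W$. By \eqref{eq:loc}, the spectral sequence \eqref{eq:ss} has $E_2^s(n)=H^s\check C_n(M)$. For $n>b$, this equals $M$ when $s=0$ and vanishes when $0<s<n-b$. Fix $n>b$ and take $n'>n+b$. Then $E_2^s(n')=0$ for $0<s\leq n$, which has two consequences.
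\begin{itemize}
\item By naturality, all differentials leaving $E_2^0(n)=M$ vanish. So the edge map $\pi_*W_n\to M$ is surjective.
\item An element of the kernel of $\pi_*W_{n'}\to M$ has filtration greater than $n$. So it maps to zero in $\pi_*W_n$.
\end{itemize}
The tower $(\pi_*W_n)_n$ is therefore pro-isomorphic to the constant tower $M$, and $\pi_*\Gamma W\cong M$. Since $M$ has a finite free resolution, $\Gamma W$ is perfect. By \eqref{eq:loc}, the map $L\Gamma W\to W$ is an equivalence after inverting any $v_n$, and hence is an equivalence.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $W$ be a coherent module tower on which $v_0,\dots,v_{j-1}$ act null-homotopically. Suppose that $M_j(W)$ is projective over $(R/I_j)[v_j^{-1}]$ and that $W/v_j$ is algebraizable. Then $W$ is algebraizable.
\end{proposition}

\begin{proof}
Put $v=v_j$. We bound the projective dimension of $M_n(W)$ independently of $n$, and then apply Proposition \ref{prop:criterion}. This module is zero for $n<j$ and has projective dimension at most $j$ for $n=j$. So we consider $n>j$.

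Let $Y$ be the $v$-completion of $\Gamma W$. It is $I_{j+1}$-complete, and $Y/v\simeq\Gamma(W/v)$ is perfect. Then $Y/I_{j+1}$ is perfect too. By Lemma \ref{lem:perfect}, the module $H=\pi_*Y$ is finitely presented over $\widehat R$.

Let $H'\subseteq H$ be the $v$-power torsion, and put $H''=(H/H')/v$. Both $H'$ and $H''$ are finitely presented over $\widehat R$ and killed by a power of $p$. They are therefore finitely presented over $R$. Let $b$ bound their projective dimensions over $R$.

For an $\MU$-module $Z$, write $Z/v^\infty$ for the cofiber of $Z\to Z[v^{-1}]$. The maps $\Gamma W\to Y$ and $L\Gamma W\to W$ are equivalences modulo $v$. They give an equivalence of $\MU$-modules
\begin{equation}\label{eq:infty}
Y[v_n^{-1}]/v^\infty\simeq W_n[v_n^{-1}]/v^\infty .
\end{equation}

Suppose that the $v$-power torsion $T$ of $N=\pi_*Z$ is killed by a power of $v$. There is an exact sequence
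\[
0\to D\to\pi_*(Z/v^\infty)\to\Sigma T\to0,\qquad D=\operatorname{coker}(N\to N[v^{-1}]).
\]
The module $D$ is $v$-divisible, so $D=\bigcap_av^a\pi_*(Z/v^\infty)$. The kernel of $v$ on $D$ is a shift of $(N/T)/v$. Thus the module $\pi_*(Z/v^\infty)$ determines both $T$ and $(N/T)/v$.

By Remark \ref{rem:coh}, this applies to both sides of \eqref{eq:infty}. Taking $N=M_n(W)$ and $G=N/T$, we obtain
\[
T\cong H'[v_n^{-1}],\qquad G/v\cong H''[v_n^{-1}].
\]
In particular, $T$ and $G/v$ have projective dimension at most $b$ over $R[v_n^{-1}]$.

Let $\mathfrak q$ be a prime of $R[v_n^{-1}]$. Suppose first that $v\in\mathfrak q$. Then $v$ is injective on $G$ and zero on $\kappa(\mathfrak q)$. So $\Tor_i(G,\kappa(\mathfrak q))$ embeds in $\Tor_i(G/v,\kappa(\mathfrak q))$, which vanishes for $i>b$. Suppose instead that $v\notin\mathfrak q$. Then $G_{\mathfrak q}=N_{\mathfrak q}$ is a localization of $M_j(W)$, so $\Tor_i(G,\kappa(\mathfrak q))=0$ for $i>j$. It follows that $G$, and hence $N$, has projective dimension at most $\max(b,j)$.
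\end{proof}

\subsection{Towers of bounded rank}\label{sub:rank}

\begin{lemma}\label{lem:compact}
Let $j\geq h$.

(1) If $Z$ is dualizable in $\Sp_{h,n}$, then $\MU/I_j\otimes Z$ is a compact $L_n\MU$-module.

(2) If $X$ is a dualizable tower, then $\MU/I_j\otimes X=(\MU/I_j\otimes X_n)_n$ is a coherent module tower.
\end{lemma}

\begin{proof}
(1) Let $Z^\vee$ be the dual of $Z$, and let $P$ be an $L_n\MU$-module. The $\MU$-linear dual of $\MU/I_j$ is a shift of $\MU/I_j$. Any module of the form $Y/I_j$ is $I_h$-complete, so $P/I_j$ belongs to $\Sp_{h,n}$. Up to a fixed shift, we therefore have
\[
\map_{\MU}(\MU/I_j\otimes Z,P)\simeq\map(Z,P/I_j)\simeq\Lambda(Z^\vee\otimes P/I_j)\simeq Z^\vee\otimes P/I_j .
\]
The last expression preserves colimits in $P$.

(2) If $C$ is the cofiber of $X_{n+1}\to X_n$, then $\Lambda L_nC=0$. Hence $\Lambda(\MU\otimes L_nC)=0$, and $\MU/I_j\otimes L_nC=0$ by Theorem \ref{thm:known}(2). So we have a module tower, whose terms in levels below $h$ are zero. It is coherent by (1).
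\end{proof}

\begin{proposition}\label{prop:ranks}
Let $Z$ be dualizable in $\Sp_{h,n}$, and put $d_j=\dim_{K(j)_*}K(j)_*Z$ for $h\leq j\leq n$. Then $d_h\leq\cdots\leq d_n<\infty$. If $d_k=d_n$, then $\pi_*(\MU/I_k\otimes Z)[v_n^{-1}]$ is projective of rank $d_n$ over $(R/I_k)[v_n^{-1}]$.
\end{proposition}

\begin{proof}
Put $R_j=(R/I_j)[v_n^{-1}]$ and $N_j=\pi_*(\MU/I_j\otimes Z)[v_n^{-1}]$. By Lemma \ref{lem:compact}, $N_j$ is finitely presented over the factorial domain $R_j$. By Lemmas \ref{lem:compact} and \ref{lem:free}, $N_j[v_j^{-1}]$ is projective of rank $d_j$ over $R_j[v_j^{-1}]$.

For $j<n$, forgetting the grading, there is an exact sequence
\begin{equation}\label{eq:bock}
0\to N_j/v_j\to N_{j+1}\to\ker(v_j\colon N_j\to N_j)\to0 .
\end{equation}
The localization of $R_j$ at the prime $(v_j)$ is a discrete valuation ring. Over it, $N_j$ is the sum of a free module of rank $d_j$ and some number $t$ of nonzero cyclic torsion modules. Taking dimensions in \eqref{eq:bock} gives $d_{j+1}=d_j+2t$. This proves the inequalities.

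Suppose $d_k=d_n$. We show that $N_j$ is projective over $R_j$ by descending induction on $j$, for $k\leq j\leq n$. The case $j=n$ was noted above. Let $j<n$, and let $T\subseteq N_j$ be the $v_j$-power torsion.

Since $t=0$, the module $T$ vanishes at the prime $(v_j)$. So $T/v_jT$ is a torsion module over the domain $R_{j+1}$. On the other hand, $T\cap v_jN_j=v_jT$. Hence $T/v_jT$ embeds in $N_j/v_j$, which embeds in the projective module $N_{j+1}$. It follows that $T=v_jT$. As a power of $v_j$ kills $T$, we get $T=0$.

Thus $v_j$ is injective on $N_j$, and \eqref{eq:bock} gives $N_j/v_j\cong N_{j+1}$. For a prime $\mathfrak q$ of $R_j$ containing $v_j$, we obtain
\[
\Tor_1^{R_j}(N_j,\kappa(\mathfrak q))\cong\Tor_1^{R_{j+1}}(N_{j+1},\kappa(\mathfrak q))=0 .
\]
So $N_j$ is free at $\mathfrak q$. It is free at the other primes because $N_j[v_j^{-1}]$ is projective.
\end{proof}

\begin{corollary}\label{cor:MU}
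If $X$ is a dualizable tower with bounded ranks, then $\MU/I_h\otimes X$ is algebraizable.
\end{corollary}

\begin{proof}
Put $W^j=\MU/I_j\otimes X$ for $j\geq h$. The ranks are nondecreasing and bounded, so they are constant from some $k\geq h$ on. By Proposition \ref{prop:ranks}, $M_n(W^k)$ is projective over $(R/I_k)[v_n^{-1}]$ for $n\geq k$, and it is zero for $n<k$. Its projective dimension over $R[v_n^{-1}]$ is therefore at most $k$. By Proposition \ref{prop:criterion}, $W^k$ is algebraizable.

For $h\leq j<k$, we have $W^j/v_j=W^{j+1}$. Moreover $M_j(W^j)$ is projective over $(R/I_j)[v_j^{-1}]$ by Lemma \ref{lem:free}. Applying Proposition \ref{prop:lift} for $j=k-1,\dots,h$ completes the proof.
\end{proof}

\subsection{Algebraization over the sphere}\label{sub:sphere}

\begin{proposition}\label{prop:descent}
Let $X$ be a dualizable tower such that $W=\MU/I_h\otimes X$ is algebraizable. Then $X$ is a finite iterated extension of shifts of $\one$.
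\end{proposition}

\begin{proof}
Define an exact functor on spectra by $G(Z)=\lim_n\Lambda(Z\otimes X_n)$. Then $G(\bS)=\map(\one,X)$. The $\MU$-module $Y=G(\MU)$ is $I_h$-complete, and $Y/I_h\simeq\Gamma W$ is perfect. So $Y$ is perfect over $\MU$ if $h=0$, and over $\MU^\wedge_p$ if $h\geq1$, by Lemma \ref{lem:perfect}. We argue by induction on
\[
e(X)=\dim_{\bF_p}\pi_*(Y\otimes_{\MU}H\bF_p).
\]

If $e(X)=0$, then $Y=0$ by Nakayama's lemma, so $W\simeq L\Gamma W=0$. It follows that $K(i)_*X_n=0$ for $h\leq i\leq n$, and hence $X=0$. Otherwise, let $\pi_cY$ be the lowest nonzero homotopy group of $Y$. Choose $y\in\pi_cY$ that is nonzero modulo $p$. We will lift $y$ to $\pi_cG(\bS)$.

Consider the natural map of $\MU$-modules
\[
J^{\otimes s}\otimes Y\longrightarrow G(J^{\otimes s}\otimes\MU).
\]
Its target is $I_h$-complete. Modulo $I_h$, it becomes
\[
J^{\otimes s}\otimes\Gamma W\longrightarrow\lim_nL_n(J^{\otimes s}\otimes\Gamma W).
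\]
This is an equivalence by Lemma \ref{lem:hartogs}(2), because $\Gamma W$ is perfect and $J^{\otimes s}\otimes\MU$ is free. So $G(J^{\otimes s}\otimes\MU)$ is the $I_h$-completion of $J^{\otimes s}\otimes Y$. In particular, it is $(c+s)$-connective.

For each $n$, the tower $(\Lambda(J^{\otimes s}\otimes X_n))_s$ has limit zero by \eqref{eq:nil}. Exchanging limits gives $\lim_sG(J^{\otimes s})=0$. Thus $G(J)$ is the limit of a tower whose layers are the spectra $G(J^{\otimes s}\otimes\MU)$ for $s\geq1$. It is therefore $(c+1)$-connective. The fiber sequence $G(J)\to G(\bS)\to Y$ now shows that $y$ lifts to a map $\Sigma^c\one\to X$.

Let $X'$ be the cofiber of this map. It is dualizable, and $\MU/I_h\otimes X'$ is a cofiber of algebraizable towers, so it is algebraizable. By Lemma \ref{lem:hartogs}(2), $\lim_n\Lambda L_n\MU\simeq\Lambda\MU$, which is $\MU$ or $\MU^\wedge_p$. The module associated with $X'$ is thus the cofiber of $y\colon\Sigma^c\Lambda\MU\to Y$. This map is injective on homotopy after applying $-\otimes_{\MU}H\bF_p$. Hence $e(X')=e(X)-1$, and the induction applies.
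\end{proof}

\begin{theorem}\label{thm:main}
The functor $\Perf(\bS_h)\to\lim_{n\geq h}\Sp_{h,n}^{\mathrm{dual}}$ is fully faithful. Its essential image consists of the towers with bounded ranks. If $X$ is the image of $F$, then $F\simeq\lim_nX_n$ and $\sup_nd_n(X)=\dim_{\bF_p} H_*(F;\bF_p)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:HR},
\[
\map(\one,\one)\simeq\lim_n\Lambda L_n\bS\simeq\Lambda\bS\simeq\bS_h .
\]
A thick subcategory argument gives full faithfulness, and also the formula $F\simeq\lim_nX_n$.

For a perfect module $F$, the Atiyah--Hirzebruch spectral sequence for $K(n)_*F$ collapses for degree reasons when $n$ is large. Since the ranks are nondecreasing, their supremum is $\dim_{\bF_p} H_*(F;\bF_p)$.

Conversely, let $X$ be a dualizable tower with bounded ranks. By Corollary \ref{cor:MU} and Proposition \ref{prop:descent}, it is a finite iterated extension of shifts of $\one$. By full faithfulness, it lies in the essential image.
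\end{proof}

\begin{corollary}
Let $Z$ be a $p$-local spectrum. Suppose that each $L_nZ$ is dualizable in $\Sp_{0,n}$ and that the dimensions of $K(n)_*Z$ are bounded. Then $F=\lim_nL_nZ$ is finite, and $Z\to F$ is a $K(n)$-equivalence for every $n$. If $Z$ is harmonic, that is, local for $\bigoplus_{n\geq0}K(n)$, then $Z$ is finite.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} with $h=0$, the spectrum $F$ is finite and each map $F\to L_nZ$ is an $L_n$-equivalence. So $Z\to F$ is an $L_n$-equivalence for every $n$. As a limit of harmonic spectra, $F$ is harmonic, which gives the last assertion.
\end{proof}

\subsection{Picard groups}\label{sub:pic}

\begin{theorem}\label{thm:pic}
(1) For every $h\geq0$, the spheres give an isomorphism $\bZ\cong\lim_n\Pic(\Sp_{h,n})$.

(2) Let $m\geq n+N(n)+1$, with $N(n)$ as in \eqref{eq:nil}. If $Z$ is invertible in $\Sp_{0,m}$, then $L_nZ\simeq L_nS^a$ for some $a\in\bZ$.
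\end{theorem}

\begin{proof}
(1) Given a compatible sequence of classes, choose representatives $X_n$ and equivalences $L_{h,n}X_{n+1}\simeq X_n$. By the K\"unneth formula, the resulting dualizable tower has all ranks equal to one. By Theorem \ref{thm:main}, it comes from a perfect $\bS_h$-module with one-dimensional mod $p$ homology. Such a module is a shift of $\bS_h$. For injectivity, note that $K(n)_*S^a\cong K(n)_*$ for all large $n$ only if $a=0$.

(2) We first trivialize the $\MU$-homology. By Proposition \ref{prop:ranks}, applied to $L_iZ$ with $k=0$, the module $\pi_*(\MU\otimes Z)[v_i^{-1}]$ is projective of rank one for each $i\leq m$. These modules are extended from a graded line bundle on $\operatorname{Spec}R'\setminus V(I_{m+1})$, for some subring $R'=\bZ_{(p)}[x_1,\dots,x_r]$. The removed locus has codimension at least two, and $R'$ is factorial. So the sections of this line bundle form a free module on one homogeneous generator. After shifting $Z$, we may assume that the generator has degree zero.

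For $\MU\otimes Z$, the spectral sequence \eqref{eq:ss} has $E_2^0(m)=R$, and $E_2^s(m)=0$ for $0<s<m$. By naturality, the generator survives at level $m-1$. It therefore lifts to a class $u\in\pi_0(\MU\otimes L_{m-1}Z)$. This class induces equivalences $L_l\MU\simeq\MU\otimes L_lZ$ for all $l\leq m-1$.

It follows that $J^{\otimes s}\otimes\MU\otimes L_lZ\simeq L_l(J^{\otimes s}\otimes\MU)$. Since $\pi_{-1}(J^{\otimes s}\otimes\MU)=0$, Lemma \ref{lem:hartogs}(1) shows that
\begin{equation}\label{eq:zero}
\pi_{-1}(J^{\otimes s}\otimes\MU\otimes L_lZ)\to\pi_{-1}(J^{\otimes s}\otimes\MU\otimes L_{l-1}Z)\quad\text{is zero for }1\leq l\leq m-1 .
\end{equation}

Let $\delta\in\pi_{-1}(J\otimes L_{m-1}Z)$ be the obstruction to lifting $u$ to $\pi_0L_{m-1}Z$. We claim that, for $0\leq t\leq N(n)$, the image of $\delta$ at level $m-1-t$ lifts to
\[
\pi_{-1}(J^{\otimes(t+1)}\otimes L_{m-1-t}Z).
\]
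Indeed, given a lift for $t$, its image after tensoring with $\MU$ vanishes one level lower, by \eqref{eq:zero}. At that level it therefore lifts to the next tensor power of $J$.

Take $t=N(n)$ and apply $L_n$. By \eqref{eq:nil}, the image of $\delta$ in $\pi_{-1}(J\otimes L_nZ)$ is zero. So $u$ lifts to a map $L_n\bS\to L_nZ$. This map is an equivalence after tensoring with $\MU$, and hence is an equivalence by Theorem \ref{thm:known}(1).
\end{proof}

\end{document}
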